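\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathbb X}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\La}{\langle}
\newcommand{\Ra}{\rangle}
\newcommand{\e}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\BMO}{\mathrm{BMO}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title[The testing theorem for paraproducts]{A short proof of the testing theorem for non-homogeneous martingale paraproducts}
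\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of S.~Treil's theorem that a martingale paraproduct on an arbitrary lattice is bounded in $L^p$ exactly when it satisfies the $L^p$ testing condition. The proof covers the whole range of exponents, including the Hardy space endpoint. We also derive his characterizations of $\BMO$ by extended paraproducts and by commutators.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Notation}

\begin{list}{}{\setlength{\labelwidth}{55pt}\setlength{\leftmargin}{62pt}\setlength{\itemsep}{3pt}}
\item[$\X$, $\cL$] an interval in $\R$, possibly unbounded, and a lattice on it.
\item[$\La f\Ra_I$] the mean $\fint_I f=|I|^{-1}\int_I f$; we put $\E_If=\La f\Ra_I\1_I$.
\item[$\La f,g\Ra$] the bilinear pairing $\int_\X fg$, used for all adjoints.
\item[$p'$, $y_+$] $p/(p-1)$ and $\max(y,0)$.
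\item[$\lesssim$, $\asymp$] one- and two-sided bounds with constants depending only on $p$.
\end{list}

\section{Introduction and main objects}

This paper concerns the central estimate of Treil's paper \cite{T}. He proved that, with no homogeneity assumption on the lattice $\cL$, the paraproduct $\pi_bf=\sum_{I\in\cL}\La f\Ra_I\Delta_Ib$ is bounded in $L^p$, $1<p<\infty$, if and only if
\[
\sup_{J\in\cL}\fint_J\Bigl(\sum_{I\subset J}|\Delta_Ib|^2\Bigr)^{p/2}<\infty .
\]
This is the case $q=2$ of an embedding theorem into $L^p(\ell^q)$, which also holds for $p=1$. The condition really depends on $p$, so the result cannot be obtained by interpolation. The difficult range is $p>q$.

In that range the proof in \cite{T} builds generations of stopping intervals and shows that they are sparse. It then dualizes, splits each term in two, and applies the Carleson embedding theorem to the dual function. The shortest earlier route known to us goes through the ``Pythagoras theorem'' for sparse families, which H\"anninen and Hyt\"onen \cite{HH} use for paraproducts and attribute, in the scalar case, to Katz and Pereyra. Its proof in \cite{HH} consists of the same duality, splitting and Carleson embedding. Stopping intervals also underlie the two weight theory of Lai and Treil \cite{LT}. For sparse bounds without doubling see \cite{DLWW}.

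Here is what we do.
\begin{itemize}
\item We prove the embedding theorem in full (Theorem \ref{t.main}) by cutting the coefficients off at height $t$ and differentiating in $t$. The derivative is estimated by the inequalities of H\"older and Minkowski. No stopping generations, sparse families, duality or Carleson embedding theorem are used. The entire estimate is contained in Section \ref{s.proof}.
\item A variant of the same computation bounds the embedding in terms of the maximal function with a constant independent of $p$. This is not needed for the theorem.
\item For completeness, in Sections \ref{s.para} and \ref{s.comm} we deduce the theorems of \cite{T} on extended paraproducts and commutators. There we follow the plan of \cite{T}, with some shortcuts.
\end{itemize}

The argument has two classical sources. For $p=q$ it is the usual level set proof of the Carleson embedding theorem. The device of expanding a power into increments, so that the unknown norm appears on both sides, is familiar from Garsia's treatment of martingale inequalities \cite{G}. Estimates of transforms of $\BMO$ martingales by the maximal function of the multiplier were studied by Chao and Long \cite{CL}.

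\subsection{Lattices and martingale differences}
We work in the setting of \cite{T}. A \emph{lattice} is a family $\cL=\bigcup_{k\in\Z}\cL_k$, where each $\cL_k$ is a partition of $\X$ into bounded intervals of positive length, and each member of $\cL_k$ is a finite union of members of $\cL_{k+1}$. Any two intervals of $\cL$ are nested or disjoint. Unless stated otherwise, sums over intervals run over $\cL$.

The \emph{children} of $I\in\cL$ are the maximal $J\in\cL$ with $J\subsetneq I$, and $I$ is their \emph{parent}. We call a function \emph{adapted to $I$} if it vanishes outside $I$ and is constant on each child of $I$. Put
\[
\Delta_I=\Bigl(\sum_{J\text{ child of }I}\E_J\Bigr)-\E_I,\qquad D_I=\Delta_IL^2,
\]
with $\Delta_I=0$ if $I$ has no children. The norm of $\Delta_I$ in $L^p$ is at most $2$.

For each $x\in\X$ form the union of all $I\in\cL$ containing $x$, and let $\cR$ consist of those unions that have finite length. Every $I\in\cL$ without a parent belongs to $\cR$.

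Functions are measurable with respect to the $\sigma$-algebra generated by $\cL$. ``Locally integrable'' means integrable on bounded subintervals of $\X$.

\subsection{Hardy spaces}
The maximal function and the extended square function are
\[
Mf=\sup_{I\in\cL}|\E_If|,\qquad
\wt Sf=\Bigl(\sum_{I\in\cL}|\Delta_If|^2+\sum_{I\in\cR}|\E_If|^2\Bigr)^{1/2}.
\]
For $1\le p<\infty$ the space $\wt H^p$ consists of the $f\in L^p$ with $\|f\|_{\wt H^p}:=\|\wt Sf\|_p<\infty$. To pass between the usual norms on this space we use the classical inequalities of Doob, Burkholder and Davis \cite{B,D,G}: for $f\in L^p$,
\begin{equation}\label{classical}
\|Mf\|_p\asymp\|\wt Sf\|_p\quad(1\le p<\infty),\qquad
\|\wt Sf\|_p\asymp\|f\|_p\quad(1<p<\infty).
\end{equation}
(One gets this form from the probabilistic one by applying the latter on each interval of $\cL_k$ and letting $k\to-\infty$.)

\section{The embedding theorem}\label{s.embed}

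Let $b=\{b^I\}_{I\in\cL}$, where $b^I$ is adapted to $I$. No cancellation is assumed. Define
\[
\Pi_bf=\{\La f\Ra_Ib^I\}_{I\in\cL},\qquad
K_{p,q}(b)=\sup_{J\in\cL}\biggl(\fint_J\Bigl(\sum_{I\subset J}|b^I|^q\Bigr)^{p/q}\biggr)^{1/p}.
\]

\begin{thm}[Treil {\cite[Theorem 4.3]{T}}]\label{t.main}
Let $1\le p<\infty$ and $1<q<\infty$. Then $\Pi_b:\wt H^p\to L^p(\ell^q)$ is bounded if and only if $K_{p,q}(b)<\infty$. Moreover, $\|\Pi_b\|\asymp K_{p,q}(b)$, with constants depending only on $p$.
\end{thm}

For the upper bound it does not matter that the numbers $\La f\Ra_I$ are averages.

\begin{lm}\label{l.main}
Let $0<r<\infty$. Let $a_I\ge0$ be adapted to $I$, and suppose that the sums $A_J=\sum_{I\subset J}a_I$ satisfy $\fint_JA_J^r\le1$ for all $J\in\cL$. Then for any numbers $w_I\ge0$,
\[
\Bigl\|\sum_Iw_Ia_I\Bigr\|_r\le C_r\Bigl\|\sup_Iw_I\1_I\Bigr\|_r ,
\]
where $C_r=1$ for $r\le1$, and $C_r=(2^{1/r}-1)^{-1}\le r/\ln2$ for $r>1$.
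\end{lm}

\subsection{Proof of Lemma \ref{l.main}}\label{s.proof}
By monotone convergence we may assume that $a_I$ and $w_I$ vanish for $I$ outside a finite family $\cF$. Then $F=\sum_Iw_Ia_I$ and $W=\sup_Iw_I\1_I$ belong to $L^r$. For $t>0$ put
\[
U_t=\sum_{I:\,w_I>t}a_I,\qquad F_t=\int_0^tU_s\,ds=\sum_I\min(w_I,t)\,a_I .
\]
Let $\cJ_t$ be the collection of maximal intervals $J$ with $w_J>t$. These intervals partition the set $\{W>t\}$. The function $U_t$ vanishes outside this set, and $U_t\le A_J$ on each $J\in\cJ_t$.

At each point, $t\mapsto F_t$ is piecewise linear and increases from $0$ to $F$. Integrating the derivative of $F_t^r$ gives
\begin{equation}\label{identity}
\int_\X F^r=\int_0^\infty r\sum_{J\in\cJ_t}\int_JF_t^{r-1}U_t\,dx\,dt ,
\end{equation}
where the integrand is $0$ wherever $U_t=0$.

\smallskip
\emph{The case $r\le1$.} Since $F_t\ge tU_t$, the inner integral is at most $t^{r-1}\int_JU_t^r\le t^{r-1}|J|$. Hence
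\[
\int_\X F^r\le\int_0^\infty rt^{r-1}|\{W>t\}|\,dt=\int_\X W^r .
\]

\emph{The case $r>1$.} Fix $J\in\cJ_t$. Because the $a_I$ are adapted, $\sum_{I\supsetneq J}w_Ia_I$ takes a constant value $c_J$ on $J$. On this interval $c_J\le F$ and $F_t\le c_J+tA_J$. By H\"older's and then Minkowski's inequality, using $\fint_JA_J^r\le1$ both times,
\[
\fint_JF_t^{r-1}U_t\le\Bigl(\fint_J(c_J+tA_J)^r\Bigr)^{(r-1)/r}
\le(c_J+t)^{r-1}\le\fint_J(F+t)^{r-1}.
\]
Substituting in \eqref{identity}, we get
\[
\int_\X F^r\le\int_\X\int_0^{W}r(F+t)^{r-1}\,dt\,dx=\int_\X(F+W)^r-\int_\X F^r .
\]
Thus $2^{1/r}\|F\|_r\le\|F+W\|_r\le\|F\|_r+\|W\|_r$, which is the claim.\qed

\subsection{Proof of Theorem \ref{t.main}}
\emph{Sufficiency.} By homogeneity let $K_{p,q}(b)=1$. Apply the lemma with $r=p/q$, $a_I=|b^I|^q$ and $w_I=|\La f\Ra_I|^q$:
\begin{equation}\label{max}
\|\Pi_bf\|_{L^p(\ell^q)}\le C_{p/q}^{1/q}\|Mf\|_p\le2p\,\|Mf\|_p\lesssim\|f\|_{\wt H^p}.
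\end{equation}

\emph{Necessity.} If $f=1$ on $J$, then $\La f\Ra_Ib^I=b^I$ for all $I\subset J$. So it suffices to find such an $f$ with $\|f\|_{\wt H^p}\lesssim|J|^{1/p}$. If $p>1$, or if $J$ has no parent, take $f=\1_J$. If $p=1$ and $J$ has a parent $J'$, take $f=\1_J-\gamma\1_{J'\setminus J}$, with $\gamma$ chosen so that $\int f=0$. Then $f\in D_{J'}$, so $\|\wt Sf\|_1=\|f\|_1=2|J|$.\qed

\subsection{An absolute constant}
The following refinement is not used elsewhere.

\begin{prop}
Lemma \ref{l.main} holds with $4$ in place of $C_r$. Consequently, for all $0<p,q<\infty$,
\[
\|\Pi_bf\|_{L^p(\ell^q)}\le4^{1/q}K_{p,q}(b)\,\|Mf\|_p .
\]
\end{prop}

\begin{proof}
Let $r>1$, and keep the notation of Section \ref{s.proof}. For $I\in\cF$ replace $w_I$ by $\max_{I'\supset I}w_{I'}$. This preserves $W$ and does not decrease $F$. Now $U_t=A_J$ and $F_t=c_J+tA_J$ on $J\in\cJ_t$.

Put $\mu=c_J-2t$ and $m=\mu_+$. For $y\ge0$,
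\[
(\mu+ty)_+^{r-1}(y-2)\le m^{r-1}(y-2)+(t+m/2)^{r-1}y^r .
\]
Indeed, for $y\le2$ use $(\mu+ty)_+\ge m$, and for $y\ge2$ use $\mu+ty\le(t+m/2)y$. Take $y=A_J$ and average over $J$. Since $\fint_JA_J\le1$, $\fint_JA_J^r\le1$ and $t+m/2\le\max(2t,m)$, we obtain
\[
\fint_J(F_t-2t)_+^{r-1}(U_t-2)\le(t+m/2)^{r-1}-m^{r-1}\le(2t)^{r-1}.
\]
Therefore
\[
\int_\X(F-2W)_+^r=\int_\X\int_0^Wr(F_t-2t)_+^{r-1}(U_t-2)\,dt\,dx\le2^{r-1}\int_\X W^r ,
\]
and $\|F\|_r\le4\|W\|_r$. The second assertion follows as in \eqref{max}.
\end{proof}

\section{Bounds for paraproducts}\label{s.para}

From now on $b^I=\Delta_Ib\in D_I$. In this section these differences need not come from a function. Put
\[
\beta(b)=\sup_I\|\Delta_Ib\|_\infty,\qquad\|b\|_{\BMO}=K_{2,2}(b)+\beta(b).
\]
We recall the John--Nirenberg inequality (see \cite{G}) with its standard proof.

\begin{lm}\label{l.JN}
For $1\le p<\infty$ we have $\|b\|_{\BMO}\asymp K_{p,2}(b)+\beta(b)$.
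\end{lm}

\begin{proof}
Fix $s\ge1$ with $K_{s,2}(b)+\beta(b)<\infty$. Put $A_J=\sum_{I\subset J}|\Delta_Ib|^2$ and $\lambda=4K_{s,2}(b)^2$. Consider the maximal $L\subset J$ on which the constant $\sum_{L\subsetneq I\subset J}|\Delta_Ib|^2$ exceeds $\lambda$. By Chebyshev's inequality their total length is at most $|J|/2$. On each of them this constant is at most $\lambda+\beta(b)^2$, and outside them $A_J\le\lambda$. Iteration gives $|\{A_J>n(\lambda+\beta(b)^2)\}|\le2^{-n}|J|$, which bounds all moments of $A_J$. Use this with $s=2$ and with $s=p$.
\end{proof}

Let $\mathcal H^p_q$ be the space of formal sums $\sum_Ih_I$, $h_I\in D_I$, with the norm $\|\{h_I\}\|_{L^p(\ell^q)}$. Let $\cV$ be the linear span of the spaces $D_I$ and the functions $\1_I$, $I\in\cR$. It is dense in $L^p$ for $1<p<\infty$. The paraproduct and the extended paraproduct are
\[
\pi_bf=\sum_I\La f\Ra_I\Delta_Ib,\qquad\pi_b^{(*)}f=\sum_I(\Delta_Ib)(\Delta_If),
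\]
the second being defined initially on $\cV$.

\begin{thm}[{\cite[Theorem 4.6]{T}}]\label{t.para}\mbox{}
\begin{enumerate}
\item For $1\le p<\infty$ and $1<q<\infty$, $\|\pi_b\|_{\wt H^p\to\mathcal H^p_q}\asymp K_{p,q}(b)$. In particular, $\|\pi_b\|_{L^p\to L^p}\asymp K_{p,2}(b)$ for $p>1$.
\item For $1<p<\infty$, $\|\pi_b^{(*)}\|_{L^p\to L^p}\asymp\|b\|_{\BMO}$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (i) is Theorem \ref{t.main} together with \eqref{classical}.

For (ii), let $f\in\cV$ and $g\in L^{p'}$. The product $(\Delta_Ib)(\Delta_If)$ is adapted to $I$, so
\begin{align*}
|\La\pi_b^{(*)}f,g\Ra|&=\Bigl|\sum_I\int(\Delta_If)(\Delta_Ib)\bigl(\La g\Ra_I+\Delta_Ig\bigr)\Bigr|\\
&\le\|\wt Sf\|_p\bigl(\|\Pi_bg\|_{L^{p'}(\ell^2)}+\beta(b)\|\wt Sg\|_{p'}\bigr).
\end{align*}
Theorem \ref{t.main} and Lemma \ref{l.JN} now give the upper bound.

Conversely, let $\pi_b^{(*)}$ have norm $N$, and let $P$ be its adjoint. Pairing with $D_I$ shows that $\Delta_IPg=\Delta_I(g\Delta_Ib)$. Hence $\Delta_IP\1_J=\Delta_Ib$ for $I\subset J$, and $K_{p',2}(b)\lesssim N$ by \eqref{classical}.

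Next let $J$ be a child of $I$, and let $d_J$ be the value of $\Delta_Ib$ on $J$. Then $\Delta_IP\1_J=d_J(1-|J|/|I|)$ on $J$, while $\|\Delta_IP\1_J\|_{p'}\le2N|J|^{1/p'}$. So $|d_J|\le4N$ if $|J|\le|I|/2$. At most one child is longer than $|I|/2$, and the same bound holds for it because $\int\Delta_Ib=0$. Thus $\beta(b)\le4N$, and Lemma \ref{l.JN} finishes the proof.
\end{proof}

\begin{rem}
Two details of the statement in the preprint \cite{T} need adjusting at $p=1$. To see this, take the dyadic lattice in $\R$, let $J=[0,1)$, and let $b$ be the Haar function with $|b|=\1_J$.

First, (ii) fails in $\wt H^1$, since $\pi_b^{(*)}b=\1_J\notin\wt H^1$. (Compare the remark after Proposition 5.1 in \cite{T}.)

Second, the lower bound in (i) is written there with constant $1$. For $p>1$ and the $L^p$ norm on the domain, our test function $\1_J$ gives exactly that. For $p=1$ our bound $K_{1,q}(b)\le2\|\pi_b\|$ is the best possible. Indeed, here $K_{1,q}(b)=1$. Let $c_k$ be the value of $\Delta_{[0,2^k)}f$ on $J$. Then $\wt Sf\ge|c_1|$ on $[0,2)$ and $\wt Sf\ge|c_k|$ on $[2^{k-1},2^k)$ for $k\ge2$. Hence $\|\pi_bf\|_{\mathcal H^1_q}=|\sum_{k\ge1}c_k|\le\frac12\|\wt Sf\|_1$.
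\end{rem}

\section{Commutators in \texorpdfstring{$L^p$}{Lp}}\label{s.comm}

Let $1<p<\infty$ and let $b$ be locally integrable. A \emph{martingale transform} is a linear map $T$ on $\cV$ that sends each $D_I$ into itself and annihilates $\1_I$ for $I\in\cR$. Its \emph{blocks} are the restrictions $T|_{D_I}$, and $T^*$ is the transform with the adjoint blocks. The commutator $Q=[M_b,T]$ with multiplication by $b$ is defined by
\[
\La Qf,g\Ra=\La bTf,g\Ra-\La bf,T^*g\Ra,\qquad f,g\in\cV .
\]
All operator norms in this section are taken in $L^p$.

\subsection{Sufficiency}

\begin{prop}[{\cite[Proposition 5.1]{T}}]
If $T$ is bounded and $b\in\BMO$, then $\|[M_b,T]\|\lesssim\|T\|\,\|b\|_{\BMO}$.
\end{prop}

\begin{proof}
Let $f\in D_J$, or let $f=\1_J$ with $J\in\cR$, and put $\Lambda f=\La b\Ra_Jf$. The expansion $b=\La b\Ra_J+\sum_{I\subset J}\Delta_Ib$ on $J$ gives $bf=\Lambda f+\pi_bf+\pi_b^{(*)}f$. The linear extension of $\Lambda$ to $\cV$ commutes with $T$. So $Q=[\pi_b+\pi_b^{(*)},T]$, and Theorem \ref{t.para} and Lemma \ref{l.JN} apply.
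\end{proof}

\subsection{Necessity}

\begin{df}[\cite{J,T}]\label{d.mix}
Let $\e,\kappa>0$. A child $J$ of $I$ is \emph{$(p,\e,\kappa)$ non-degenerate} for $T$ if some $h\in D_I$ satisfies
\[
\|h\|_p=1,\qquad h\1_J=0,\qquad\|\1_JTh\|_p\ge\e,
\]
and, in case $|J|<|I|/\kappa$, also $\|h\|_\infty\le\kappa|I|^{-1/p}$.
\end{df}

Let $\wt b$ be the sequence $\{\Delta_Ib\}$ with the entries for parentless $I$ replaced by $0$.

\begin{thm}[{\cite[Theorem 5.3]{T}}]
Suppose that the blocks of $T$ have norms at most $\tau$, and that every interval with a parent is $(p,\e,\kappa)$ non-degenerate for $T$. If $p=2$, it suffices that each such interval be non-degenerate for one of $T$ and $T^*$. If $N=\|[M_b,T]\|<\infty$, then $\|\wt b\|_{\BMO}\le C(p,\e,\kappa,\tau)N$.
\end{thm}

\begin{proof}
The first step is Janson's argument \cite{J}. Let $J$ have a parent, take $h$ from Definition \ref{d.mix}, and let $c$ be the value of $Th$ on $J$. Then $|c|\,|J|^{1/p}\ge\e$. For $g\in D_L$ with $L\subset J$ we have $hT^*g=0$, so $\La Qh,g\Ra=c\La b,g\Ra$. Thus $\Delta_LQh=c\Delta_Lb$, and by \eqref{classical}
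\begin{equation}\label{janson}
\biggl(\fint_J\Bigl(\sum_{L\subset J}|\Delta_Lb|^2\Bigr)^{p/2}\biggr)^{1/p}\le B:=C(p)N/\e .
\end{equation}
Splitting each parentless interval into its children, we get $K_{p,2}(\wt b)\le B$.

By Lemma \ref{l.JN} it remains to bound $d=\|\delta\|_\infty$, where $\delta=\Delta_Ib$ and $I$ has a parent. By \eqref{janson}, $\|\delta\|_p\le B|I|^{1/p}$. Choose a child $J$ of $I$ on which $|\delta|=d$, and put $\eta=\min\{1/\kappa,(\e/(2\tau))^p\}$. If $|J|\ge\eta|I|$, then $d\le\eta^{-1/p}B$.

Otherwise take the function $h\in D_I$ associated with $J$. In $\La Qh,g\Ra$ with $g\in D_I$ we may replace $b$ by $\La b\Ra_I+\delta$, and the constant cancels. Therefore
\[
\delta\,Th=\Delta_IQh+T\Delta_I(\delta h)+\E_I(\delta\,Th).
\]
Here $\|\delta h\|_p\le\kappa B$ and $|\La\delta\,Th\Ra_I|\le d\tau|I|^{-1/p}$. Taking norms in $L^p(J)$, we get
\[
\e d\le2N+2\tau\kappa B+d\tau\eta^{1/p}\le2N+2\tau\kappa B+\e d/2 ,
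\]
so $d\le4(N+\tau\kappa B)/\e$.

Finally let $p=2$. Each step above uses the function $h$ of a single interval $J$. If $J$ is non-degenerate for $T^*$, run that step with $T^*$. Since $[M_b,T^*]=-Q^*$, the constants $N$ and $\tau$ are unchanged.
\end{proof}

\end{document}
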